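\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\GG{\mathbf{G}}
\def\carac{\mathbf{1}}
\def\div{\operatorname{div}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\ta{\tilde a}
\def\tn{\tilde\nabla}
\newcommand{\avg}[1]{\big\langle #1\big\rangle_\lambda}
\newcommand{\Avg}[1]{\Big\langle #1\Big\rangle_\lambda}

\begin{document}

\title{Invariant measure of stochastically forced scalar conservation laws: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Debussche and Vovelle on the invariant measure of a periodic scalar conservation law with additive noise and non-degenerate flux, in any dimension $N$. Velocity averaging is replaced by one application of It\^o's formula to a quadratic functional of $N+1$ entropies. The argument needs no rate in the non-degeneracy condition and gives moments of every order. It yields both existence and uniqueness for sub-quintic fluxes.
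\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the stationary states of a randomly forced scalar conservation law on the torus. E, Khanin, Mazel and Sinai \cite{EKMS} constructed the invariant measure of the inviscid Burgers equation on the circle and proved its uniqueness. Their variational method, carried to higher dimension by Iturriaga and Khanin \cite{IK}, requires convexity. Debussche and Vovelle \cite{DV15} removed this requirement by means of the kinetic formulation and of the averaging lemma of Bouchut and Desvillettes \cite{BD}. Their scheme was later adapted to degenerate parabolic equations by Chen and Pang \cite{CP}, and to almost periodic solutions by Espitia, Frid and Marroquin \cite{EFM}. We know of no other proof of their theorem. Our aim is to derive it from a single elementary inequality.
\medskip

The equation is
\begin{equation}\label{SCL}
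du+\div(A(u))\,dt=dW(t),\qquad x\in\T^N=\R^N/\Z^N,\quad t>0,
\end{equation}
where $A\in C^2(\R;\R^N)$ and $W(t)=\sum_{k\ge1}g_k\beta_k(t)$. (This process is written $\Phi W$ in \cite{DV15}.) The $\beta_k$ are independent Brownian motions, and the functions $g_k\in C(\T^N)$ satisfy
\begin{equation}\label{noise}
\begin{gathered}
\GG^2(x):=\sum_{k}|g_k(x)|^2\le D_0,\qquad \sum_k|g_k(x)-g_k(y)|^2\le D_1|x-y|^2,\\
\int_{\T^N}g_k\,dx=0.
\end{gathered}
\end{equation}
The mean of $u$ is conserved. As in \cite{DV15} we normalize it to zero, and we work in the space $L^1_0$ of integrable functions on $\T^N$ with zero mean. Set $a=A'$ and
$$
\iota(\eps)=\sup_{\alpha\in\R,\ \beta\in\S^{N-1}}\big|\{\xi\in\R;\ |\alpha+\beta\cdot a(\xi)|<\eps\}\big|.
$$
Our hypotheses on the flux are
\begin{gather}
\lim_{\eps\to0}\iota(\eps)=0,\label{nondeg}\\
|a'(\xi)|\le c\,(1+|\xi|)^{3\theta}\quad\text{for some }\theta\in[0,1).\label{growth}
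\end{gather}

\begin{theorem}[Invariant measure]\label{th:main}
Assume \eqref{noise}, \eqref{nondeg} and \eqref{growth}. Then \eqref{SCL} has exactly one invariant probability measure $\mu$ on $L^1_0$. For every $p\in[1,\infty)$,
$$
\int\|u\|_{L^p(\T^N)}^p\,d\mu(u)<\infty,
$$
so that $\mu$ is supported by $L^p(\T^N)$. Any two solutions $u,v$ with data in $L^1_0$, driven by the same noise, satisfy $\|u(t)-v(t)\|_{L^1(\T^N)}\to0$ almost surely as $t\to\infty$.
\end{theorem}

This contains \cite[Theorem~1]{DV15}. That theorem assumes $\iota(\eps)\le c\,\eps^b$ for some $b>0$. It gives existence for $\theta=\frac13$, uniqueness for $\theta=0$, and support in $L^r$ for $r<2+\frac b2$ if $N=1$, $r<\frac N{N-1}$ if $N\ge2$.
\medskip

The proof rests on Lemma~\ref{lem:key}. It says that, on average in time, the set where $u$ jumps over an interval $I$ between $x$ and $x+h$ is not much larger than the set where $u$ takes its values in $I$. Summed over a partition of $\R$, this one inequality gives the moments, the tightness, and the decay of the unforced equation. No averaging lemma, fractional Sobolev space or estimate of return times is needed.

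\begin{remark}[Origin of the ideas]
From \cite{DV15} we keep the general plan (Krylov--Bogoliubov, then small noise and $L^1$-contraction) and the bound \eqref{dissip} on the kinetic measure, whose proof we repeat.

The functional of Lemma~\ref{lem:key} pairs a momentum with $\nabla\Delta^{-1}$ of a density. This is the device behind the pressure estimate for compressible fluids (Lions \cite{Lions}) and behind hypocoercivity (Dolbeault, Mouhot, Schmeiser \cite{DMS}). For $N=1$ it is a form of the interaction identity, applied to conservation laws by Golse and Perthame \cite{GP} and by Goldman, Josien and Otto \cite{GJO}. Entropies with derivatives $1,a_1,\dots,a_N$ are used by Serre and Silvestre \cite{SS}; here they are localized to an interval and orthonormalized. The statement of the lemma is in the spirit of De Giorgi's intermediate value lemma.

Subtracting the noise, as in Section~\ref{sec:small}, is standard; see Kim \cite{Kim}. The invariant coupling of Section~\ref{sec:end} goes back to Liggett \cite{Liggett}; see also Dunlap, Graham and Ryzhik \cite{DGR}.
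\end{remark}

Section~\ref{sec:kin} recalls what we need about the Cauchy problem. Section~\ref{sec:bound} contains the main inequality and the existence of $\mu$, and Section~\ref{sec:uniq} its uniqueness. Appendix~\ref{app}, which is not part of the proof, comments on the hypotheses.

We write $\|\cdot\|_p$ for the norm of $L^p(\T^N)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\T^N)$. Constants $C$ depend only on $N$, on $A$, and on their subscripts.

\section{Kinetic solutions}\label{sec:kin}

Fix an integer $d\ge2$ such that $|a'(\xi)|\le C(1+|\xi|)^{d-2}$. We quote one result, on the Cauchy problem over a finite time interval. Well-posedness is due to Debussche and Vovelle \cite{DV10}. The form below is that of Debussche, Hofmanov\'a and Vovelle \cite[Theorem~2.7 and Sections~5--6]{DHV}. It does not involve \eqref{nondeg}.

\begin{theorem}[Cauchy problem]\label{th:cauchy}
Let $u_0\in C^\infty(\T^N)$, and let $p\ge1$ and $T>0$ be finite.
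\begin{enumerate}
\item Equation \eqref{SCL} has a unique kinetic solution $u$ with $u(0)=u_0$. It is adapted and continuous in $L^p(\T^N)$, and $\E\sup_{t\le T}\|u(t)\|_p^p<\infty$. There is a random measure $m\ge0$ on $\T^N\times\R_+\times\R$, finite over bounded time intervals, such that
$$
(\partial_t+a(\xi)\cdot\nabla)\carac_{u>\xi}=\delta_{u=\xi}\dot W+\partial_\xi q,\qquad q:=m-\tfrac12\GG^2\delta_{u=\xi}.
$$
\item For $\kappa\in(0,1)$, the equation $du^\kappa+\div(A(u^\kappa))\,dt=\kappa\Delta u^\kappa dt+dW$ with datum $u_0$ has a weak solution with paths in $L^2(0,T;H^1)\cap L^\infty(0,T;L^p)$. As $\kappa\to0$, $u^\kappa\to u$ in $L^1(\Omega\times\T^N\times(0,T))$.
\end{enumerate}
\end{theorem}

Let $S\in C^2(\R)$ with $S''$ compactly supported, and test the kinetic equation against $S'(\xi)$. A cut-off at large $\xi$ can be removed because $m$ is finite and $u$ has all moments. We get, weakly in $x$,
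\begin{equation}\label{entropy}
dS(u)+\div\Big(\int_0^uS'a\,d\xi\Big)dt=S'(u)\,dW-\int_\R S''(\xi)\,q(\cdot,dt,d\xi).
\end{equation}
If $S$ is convex and $S(0)=S'(0)=0$, integration gives
\begin{multline*}
\E\int_{\T^N}S(u(t))\,dx+\E\int_{\T^N\times[0,t]\times\R}S''\,dm\\
\le\int_{\T^N}S(u_0)\,dx+\frac{D_0}2\,\E\int_0^t\!\int_{\T^N}S''(u)\,dx\,ds.
\end{multline*}
By monotone convergence we may take $S(\xi)=\xi^2,\xi^4,\dots$, and induction shows that
\begin{equation}\label{poly}
\E\|u(t)\|_p^p\ \text{ grows at most polynomially in }t.
\end{equation}
We may also take $S=S_I$, where $S_I''=\carac_I$ and $I$ is a bounded open interval. With $V_I(t):=|\{x;\ u(x,t)\in I\}|$, this gives
\begin{equation}\label{dissip}
\E\,|q|(\T^N\times[0,t]\times I)\le\int_{\T^N}S_I(u_0)\,dx+D_0\int_0^t\E V_I(s)\,ds.
\end{equation}

The second part of Theorem~\ref{th:cauchy} is used only through the following classical inequality.

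\begin{lemma}\label{lem:kato}
Let $\kappa>0$ and $U_1,U_2\in L^2(0,T;H^1)\cap L^{2d}(\T^N\times(0,T))$. Suppose that $w=U_1-U_2$ satisfies
$$
\partial_tw+\div(A(U_1)-A(U_2))-\kappa\Delta w=r,
$$
with $r\in L^1(0,T;L^1)\cap L^2(0,T;H^{-1})$. Then $\|w(t)\|_1\le\|w(s)\|_1+\int_s^t\|r\|_1$ for $s\le t$.
\end{lemma}

\begin{proof}
Since $\partial_tw\in L^2(0,T;H^{-1})$, we can test against $\max(-1,\min(1,w/\eps))$. The viscous term has the good sign. The flux term is at most
$$
C\iint_{0<|w|<\eps}(1+|U_2|)^{d-1}|\nabla w|,
$$
which tends to $0$ with $\eps$.
\end{proof}

Let $u,v$ be two solutions with smooth data. Apply the lemma to $u^\kappa,v^\kappa$ with $r=0$, let $\kappa\to0$, and use the continuity of the paths. Almost surely,
\begin{equation}\label{contr}
t\mapsto\|u(t)-v(t)\|_1\ \text{ is non-increasing.}
\end{equation}
The map $u_0\mapsto u$ therefore extends by density to $L^1_0$, and \eqref{contr} persists. The continuous extension is unique, so these are the $L^1$ solutions considered in \cite{DV15}. As usual, pathwise uniqueness makes $u$, and also the pair $(u,v)$, a Markov process. Both are Feller by \eqref{contr}. We write $P_t\phi(u_0)=\E\phi(u(t))$.

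\section{Uniform bounds and tightness}\label{sec:bound}

In this section $u_0$ is smooth and has zero mean. We average in time with an exponential weight:
$$
\avg{X}=\int_0^\infty\lambda e^{-\lambda t}\,\E X(t)\,dt,\qquad\lambda>0.
$$

\subsection{Normalization of the flux on an interval}

Fix $\delta\in(0,1]$. Let $\xi_0=0$ and $\xi_{l+1}=\xi_l+\delta(1+\xi_l)^\theta$. Let $\mathcal I$ be the family of the open intervals $\pm(\xi_l,\xi_{l+1})$, $l\ge0$. Since $1+\xi_{l+1}\le2(1+\xi_l)$, the length $L$ of an interval $I\in\mathcal I$ satisfies
\begin{equation}\label{length}
\delta\le L\le\delta(1+|\xi|)^\theta\le2L\qquad\text{for all }\xi\in I.
\end{equation}
To $I$ we attach the $C^1$ probability density
$$
\psi(\xi)=\frac2L\sin^2\Big(\pi\,\frac{\xi-\inf I}L\Big)\carac_I(\xi),
$$
and the mean and covariance of $a$ under this density:
$$
\bar a=\int_\R a\,\psi\,d\xi,\qquad\Sigma=\int_\R(a-\bar a)\otimes(a-\bar a)\,\psi\,d\xi.
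$$
Let $\sigma$ be the smallest eigenvalue of $\Sigma^{1/2}$.

\begin{lemma}\label{lem:flux}
For every $I\in\mathcal I$ we have $\sigma>0$, and $\ta:=\Sigma^{-1/2}(a-\bar a)$ satisfies
$$
\Lambda:=1+\|\psi'\|_\infty+\|(\psi\ta)'\|_\infty+\|\psi\|_\infty\|\psi\ta\|_\infty\le C_\delta\,\sigma.
$$
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\iota(\eps)\le\delta/8$, and let $l=\lfloor L/\delta\rfloor\ge L/(2\delta)$. The interval $(-l\eps,l\eps)$ is covered by $2l$ open intervals of length $2\eps$, so $\iota(l\eps)\le2l\iota(\eps)\le L/4$. Since $\psi\le2/L$, for each unit vector $\beta$ the set $\{|\beta\cdot(a-\bar a)|<l\eps\}$ carries at most half of the mass of $\psi$. Hence $\sigma^2\ge(l\eps)^2/2$, and so $L\le C_\delta\sigma$.

On $I$ we have $|a'|\le C_\delta L^3$ by \eqref{growth} and \eqref{length}. Thus $|\ta'|\le C_\delta L^2$ and $|\ta|\le C_\delta L^3$ on $I$. As $|\psi'|\le2\pi/L^2$ and $L\ge\delta$, we obtain $\Lambda\le C_\delta L\le C_\delta\sigma$.
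\end{proof}

By construction, $1,\ta_1,\dots,\ta_N$ are orthonormal in $L^2(\psi\,d\xi)$. Define
$$
\rho(\xi)=\int_{-\infty}^\xi\psi,\qquad j(\xi)=\int_{-\infty}^\xi\psi\,\ta,\qquad R(\xi)=\int_{-\infty}^\xi\psi\,(\ta\otimes\ta-\Id).
$$
The function $\rho=\rho_I$ increases from $0$ to $1$ across $I$. By orthonormality, $j$ and $R$ vanish on \emph{both} sides of $I$, and they are bounded by a constant depending only on $N$:
\begin{equation}\label{jR}
|j|+|R|\le C\,\carac_I.
\end{equation}

\subsection{An intermediate value inequality}

\begin{lemma}\label{lem:key}
For all $I\in\mathcal I$, $h\in\R^N$ and $\lambda>0$,
$$
\avg{\|\rho_I(u(\cdot+h))-\rho_I(u)\|_2^2}\le\big(C+C_\delta|h|(D_0+\lambda)\big)\avg{V_I}+C_\delta|h|\lambda\,c_I,
$$
where $c_I=V_I(0)+\int_{\T^N}S_I(u_0)\,dx$.
\end{lemma}

It is essential that the first constant $C$ does not depend on $\delta$.

\begin{proof}
\textbf{Step 1: the equations.} Write $\rho,j,R$ for $\rho(u),j(u),R(u)$. Set $\tn=\Sigma^{1/2}\nabla$, so that $a\cdot\nabla=\bar a\cdot\nabla+\ta\cdot\tn$. For the entropies $\rho$ and $j$, equation \eqref{entropy} reads
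\begin{align*}
d\rho+(\bar a\cdot\nabla\rho+\tn\cdot j)\,dt&=\psi(u)\,dW-\int_\R\psi'\,q(\cdot,dt,d\xi),\\
dj+(\bar a\cdot\nabla j+\tn\rho+\tn\cdot R)\,dt&=(\psi\ta)(u)\,dW-\int_\R(\psi\ta)'\,q(\cdot,dt,d\xi).
\end{align*}
In the second equation, every term except $\tn\rho$ involves only values in $I$. We test this equation so as to recover $\rho$ from $\tn\rho$.
\medskip

\textbf{Step 2: the functional.} We may assume $h\ne0$. Let $\tau=|h|^2/\sigma^2$ and $0<\tau_0<\tau$. With $\Gamma_s$ the heat kernel of $\R^N$, set
$$
B\varphi(x)=\int_{\tau_0}^\tau\int_{\R^N}\nabla\Gamma_s(y)\,\varphi(x-\Sigma^{1/2}y)\,dy\,ds.
$$
This is the convolution on $\T^N$ with a smooth, odd, vector-valued kernel. Its Fourier multiplier vanishes at $n=0$, and for $n\in\Z^N\setminus\{0\}$ it equals
$$
\frac{i\zeta_n}{|\zeta_n|^2}\,\omega_n,\qquad\text{where }\ \zeta_n=2\pi\Sigma^{1/2}n,\quad\omega_n=e^{-\tau_0|\zeta_n|^2}-e^{-\tau|\zeta_n|^2}\in[0,1].
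$$
Since $\|\nabla\Gamma_s\|_{L^1(\R^N)}=Cs^{-1/2}$, the kernel has $L^1$ norm at most $C\sqrt\tau=C|h|/\sigma$. Lemma~\ref{lem:flux} then gives
\begin{equation}\label{B}
\Lambda\,\|B\|_{L^p\to L^p}\le C_\delta|h|,\qquad1\le p\le\infty.
\end{equation}
Let $J=(j,B\rho)=-(B\cdot j,\rho)$. By \eqref{jR} and \eqref{B},
\begin{equation}\label{J}
|J|\le C_\delta|h|\,V_I.
\end{equation}

The Fourier coefficients of $\rho$ and $j$ are bounded continuous semimartingales, and $\omega_n$ decays rapidly. We can therefore apply It\^o's product rule to each Fourier mode of $J$ and sum. The two terms containing $\bar a$ cancel, and
\begin{align*}
dJ={}&\big[-(\tn\rho,B\rho)-(\tn\cdot R,B\rho)+(B\cdot j,\tn\cdot j)\big]\,dt\\
&+\sum_k\big((\psi\ta)(u)g_k,\,B[\psi(u)g_k]\big)\,dt\\
&-\int_{\T^N\times\R}\big[(\psi\ta)'(\xi)\cdot B\rho-\psi'(\xi)\,B\cdot j\big]\,q(dx,dt,d\xi)+dM.
\end{align*}
Here $M$ is a stochastic integral whose integrand is bounded in $\ell^2$, hence a martingale.

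Put $\mathcal E=\sum_{n\ne0}\omega_n|\hat\rho(n)|^2$. By Plancherel's formula,
\begin{gather*}
(\tn\rho,B\rho)=\mathcal E,\qquad|(\tn\cdot R,B\rho)|\le\tfrac12\mathcal E+\tfrac12\|R\|_2^2,\\
(B\cdot j,\tn\cdot j)\le\|j\|_2^2.
\end{gather*}
By \eqref{jR}, the bracket on the first line of $dJ$ is thus at most $-\frac12\mathcal E+CV_I$. By \eqref{B} with $p=2$, the sum on the second line is at most
$$
C_\delta|h|\sum_k\|g_k\carac_{u\in I}\|_2^2\le C_\delta|h|D_0V_I.
$$
By \eqref{B} with $p=\infty$, the integrand on the third line is bounded in absolute value by $C_\delta|h|\carac_I(\xi)$. Altogether,
$$
\tfrac12\mathcal E\,dt\le-dJ+(C+C_\delta|h|D_0)V_I\,dt+C_\delta|h|\;|q|(\T^N\times dt\times I)+dM.
$$

\textbf{Step 3: averaging in time.} Integrate against $\lambda e^{-\lambda t}$ and take expectations. Integration by parts in $t$, with \eqref{J} and \eqref{dissip}, gives
\begin{gather*}
-\E\int_0^\infty\lambda e^{-\lambda t}dJ=\lambda J(0)-\lambda\avg{J}\le C_\delta|h|\lambda\big(V_I(0)+\avg{V_I}\big),\\
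\E\int_0^\infty\lambda e^{-\lambda t}\,|q|(\T^N\times dt\times I)\le\lambda\int_{\T^N}S_I(u_0)\,dx+D_0\avg{V_I}.
\end{gather*}
So $\avg{\mathcal E}$ satisfies the announced bound, uniformly in $\tau_0$. As $\tau_0\to0$, the weight $\omega_n$ increases to $1-e^{-\tau|\zeta_n|^2}$. Since $\tau|\zeta_n|^2\ge4\pi^2|n|^2|h|^2$,
$$
1-e^{-\tau|\zeta_n|^2}\ge\tfrac12\min(1,4\pi^2|n|^2|h|^2)\ge\tfrac18|e^{2\pi in\cdot h}-1|^2.
$$
Monotone convergence and Plancherel's formula finish the proof.
\end{proof}

\subsection{Summation over the intervals}

\begin{proposition}\label{prop:main}
Let $p\ge1$ and $\delta\in(0,1]$. There is a constant $K=K(A,u_0,p,\delta)$ such that, for all $h\in\R^N$ and $\lambda>0$,
\begin{equation}\label{main}
\avg{\|u(\cdot+h)-u\|_p^p}\le\big(C_p\delta+K|h|(D_0+\lambda)\big)\Avg{\int_{\T^N}(1+|u|)^{p-1+\theta}dx}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_I=\int_Ip|\xi|^{p-1}d\xi$, and let $s<s'$. An interval $I\in\mathcal I$ that meets $[s,s']$ either contains $s$ or $s'$, or is contained in $[s,s']$. In the last case $\rho_I(s')-\rho_I(s)=1$. Hence
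\begin{align*}
2^{1-p}|s'-s|^p&\le\int_s^{s'}p|\xi|^{p-1}d\xi\\
&\le\sum_{I\in\mathcal I}w_I\big(|\rho_I(s')-\rho_I(s)|^2+\carac_I(s)+\carac_I(s')\big).
\end{align*}
Apply this to the values $u(x)$ and $u(x+h)$, integrate, and use Lemma~\ref{lem:key}:
$$
\avg{\|u(\cdot+h)-u\|_p^p}\le\big(C_p+C_{p,\delta}|h|(D_0+\lambda)\big)\Avg{\sum_Iw_IV_I}+C_{p,\delta}|h|\lambda\sum_Iw_Ic_I.
$$
By \eqref{length}, $w_I\le C_p\delta(1+|\xi|)^{p-1+\theta}$ for every $\xi\in I$. Therefore
$$
\sum_Iw_IV_I\le C_p\delta\int_{\T^N}(1+|u|)^{p-1+\theta}dx.
$$
Finally, $c_I=0$ unless $I$ meets $[-\|u_0\|_\infty,\|u_0\|_\infty]$, so $\sum_Iw_Ic_I$ is finite. This term is absorbed in $K$, because the average on the right of \eqref{main} is at least $1$.
\end{proof}

Since $u$ has zero mean, Jensen's inequality also gives
\begin{equation}\label{jensen}
\|u\|_p^p\le\int_{[0,1]^N}\|u(\cdot+h)-u\|_p^p\,dh.
\end{equation}

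\subsection{Proof of the existence part of Theorem~\ref{th:main}}\label{sec:exist}

Let $\lambda\in(0,1]$, and define a probability measure on $L^1_0$ by $\mu_\lambda(\phi)=\avg{\phi(u)}$.
\medskip

\textbf{Moments.} Combine \eqref{jensen} with \eqref{main} for $\delta=1$. Since $p-1+\theta<p$, Young's inequality gives $\avg{\|u\|_p^p}\le\frac12\avg{\|u\|_p^p}+C_{p,u_0,D_0}$. The left-hand side is finite by \eqref{poly}. Hence
\begin{equation}\label{moments}
\sup_{\lambda\le1}\avg{\|u\|_p^p}<\infty\qquad\text{for all }p\in[1,\infty).
\end{equation}

\textbf{Tightness.} Take $p=1$ in \eqref{main}, use \eqref{moments}, and let first $h\to0$, then $\delta\to0$. We obtain
$$
\lim_{h\to0}\ \sup_{\lambda\le1}\avg{\|u(\cdot+h)-u\|_1}=0.
$$
We can thus choose mollifiers $\gamma_l$ with $\sup_{\lambda\le1}\avg{\|u-\gamma_l*u\|_1}\le4^{-l}$. The function
$$
F(v)=\|v\|_1+\sum_{l\ge1}2^l\|v-\gamma_l*v\|_1
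$$
then satisfies $\sup_{\lambda\le1}\mu_\lambda(F)<\infty$. Its sublevel sets are closed. They are also totally bounded, because convolution with $\gamma_l$ is compact on $L^1$. So the family $(\mu_\lambda)_{\lambda\le1}$ is tight.
\medskip

\textbf{Invariance.} Let $\mu$ be a limit point of $\mu_\lambda$ as $\lambda\to0$. For $\phi$ bounded and continuous, the Markov property gives $|\mu_\lambda(P_t\phi-\phi)|\le2\lambda t\sup|\phi|$. By the Feller property, $\mu$ is invariant. By \eqref{moments} and lower semicontinuity, $\int\|u\|_p^p\,d\mu<\infty$ for all finite $p$. \qed

\section{Uniqueness and ergodicity}\label{sec:uniq}

\subsection{Decay in the absence of noise}

Let $u_0$ be smooth with zero mean, and let $y$ be the solution of \eqref{SCL} with $W=0$ and $y(0)=u_0$. Comparison with the zero solution in \eqref{contr} shows that $\|y(t)\|_1$ is non-increasing. Apply \eqref{jensen} and \eqref{main} to $y$, with $p=1$ and $D_0=0$:
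$$
\lim_{t\to\infty}\|y(t)\|_1\le\avg{\|y\|_1}\le C(\delta+K\lambda)(1+\|u_0\|_1).
$$
Letting $\lambda\to0$ and then $\delta\to0$, we recover the known decay
\begin{equation}\label{decay}
\lim_{t\to\infty}\|y(t)\|_1=0.
\end{equation}

\subsection{The effect of a small noise}\label{sec:small}

Fix $p=N+2d$, so that $W^{1,p}(\T^N)\subset L^\infty(\T^N)$, and let $Y_T=L^p(0,T;W^{1,p}(\T^N))$. Let
$$
z^\kappa(t)=\int_0^te^{\kappa(t-s)\Delta}dW(s),\qquad\text{so that}\quad dz^\kappa=\kappa\Delta z^\kappa dt+dW.
$$
By \eqref{noise}, $g=(g_k)$ and $\nabla g$ are bounded $\ell^2$-valued functions. For deterministic $f=(f_k)$, the formula for Gaussian moments gives
$$
\E\Big\|\sum_k\int_0^tf_k(s)\,d\beta_k(s)\Big\|_p^p=C_p\int_{\T^N}\Big(\int_0^t|f(s,x)|_{\ell^2}^2\,ds\Big)^{p/2}dx.
$$
Apply it to $g$, to $(e^{\kappa(t-s)\Delta}-\Id)g$, and to their first derivatives. As the heat semigroup is strongly continuous on $L^p(\T^N;\ell^2)$, we find that $W\in L^p(\Omega;Y_T)$ and that $z^\kappa\to W$ in this space as $\kappa\to0$.

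For every $\eta>0$, the event $\{\|W\|_{Y_T}\le\eta\}$ has positive probability. Indeed, $Y_T$ is separable, so with positive probability $W$ and an independent copy $W'$ lie in the same ball of radius $\eta/2$; and $(W-W')/\sqrt2$ has the law of $W$.

\begin{proposition}\label{prop:small}
Let $u_0\in L^1_0$ and $\eps>0$. For every sufficiently large $T$ there is $\eta>0$ such that
$$
\frac1T\int_0^T\|u(t)\|_1\,dt\le\eps\qquad\text{a.s. on the event }\{\|W\|_{Y_T}\le\eta\}.
$$
\end{proposition}

\begin{proof}
By \eqref{contr} we may assume that $u_0$ is smooth. Let $y$ be as above and let $y^\kappa$ be its viscous approximation. The maximum principle, and Lemma~\ref{lem:kato} applied to translates of $y^\kappa$, give $\|y^\kappa(t)\|_\infty+\|\nabla y^\kappa(t)\|_1\le C_{u_0}$.

Now apply Lemma~\ref{lem:kato} to $U_1=u^\kappa$ and $U_2=y^\kappa+z^\kappa$. The noise cancels in the difference, $w(0)=0$, and
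$$
r=\big(a(y^\kappa)-a(y^\kappa+z^\kappa)\big)\cdot\nabla y^\kappa-a(y^\kappa+z^\kappa)\cdot\nabla z^\kappa.
$$
This is the divergence of $A(y^\kappa)-A(U_2)\in L^2(\T^N\times(0,T))$, and
$$
\|r\|_1\le C_{u_0}\big(\|z^\kappa\|_{W^{1,p}}+\|z^\kappa\|_{W^{1,p}}^d\big).
$$
Therefore
$$
\frac1T\int_0^T\|u^\kappa-y^\kappa\|_1\,dt\le C_{u_0,T}\big(\|z^\kappa\|_{Y_T}+\|z^\kappa\|_{Y_T}^d\big).
$$
Letting $\kappa\to0$ along a suitable sequence, we obtain almost surely
$$
\frac1T\int_0^T\|u\|_1\,dt\le\frac1T\int_0^T\|y\|_1\,dt+C_{u_0,T}\big(\|W\|_{Y_T}+\|W\|_{Y_T}^d\big).
$$
By \eqref{decay}, the first term on the right is at most $\eps/2$ for $T$ large. It remains to take $\eta$ small.
\end{proof}

\subsection{Conclusion}\label{sec:end}

Let $u,v$ be the solutions with smooth data $u_0,v_0\in L^1_0$. The measures $\pi_\lambda(\phi)=\avg{\phi(u,v)}$ on $L^1_0\times L^1_0$, $\lambda\le1$, are tight because their marginals are. Let $\pi$ be a limit point as $\lambda\to0$. As in Section~\ref{sec:exist}, $\pi$ is invariant for the pair process.

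Start the pair process with law $\pi$. The $L^1$ distance between its two components is non-increasing by \eqref{contr}, and its law does not depend on time. Hence, for $\pi$-almost every initial pair, this distance is almost surely constant in time.

On the other hand, fix any initial pair and any $\eps>0$. Apply Proposition~\ref{prop:small} to both components, with a common $T$ and the smaller of the two values of $\eta$. With positive probability, the mean of the distance over $[0,T]$ is at most $2\eps$. The distance can thus be almost surely constant only if it is zero initially. So $\pi$ is carried by the diagonal.

By \eqref{contr} again,
$$
\E\min\Big(1,\lim_{t\to\infty}\|u(t)-v(t)\|_1\Big)\le\avg{\min(1,\|u-v\|_1)}.
$$
The right-hand side tends to $0$ along the sequence that defines $\pi$. Hence $\|u(t)-v(t)\|_1\to0$ almost surely. By density and \eqref{contr}, this holds for all $u_0,v_0\in L^1_0$.

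Finally, let $\mu,\mu'$ be invariant probability measures on $L^1_0$, and let $\phi$ be bounded and Lipschitz. By dominated convergence,
$$
\mu(\phi)-\mu'(\phi)=\iint\E\big[\phi(u(t))-\phi(v(t))\big]\,d\mu(u_0)\,d\mu'(v_0)\longrightarrow0\qquad(t\to\infty).
$$
So the invariant measure is unique, and therefore ergodic. This completes the proof of Theorem~\ref{th:main}. \qed

\appendix
\section{Remarks on the hypotheses}\label{app}

\begin{remark}[Sub-quadratic fluxes]
When $N\ge2$, uniqueness for $\theta>0$ is a real gain, because \eqref{nondeg} cannot hold if $a'$ is bounded. To see this, let $\eps>0$ and let $\beta$ be uniformly distributed on $\S^{N-1}$. For any vector $X$, the probability that $|\beta\cdot X|<\eps$ is at least $c_\eps/(1+|X|)$ with $c_\eps>0$. Take $X=a(\xi)-a(\xi')$ and integrate over $(\xi,\xi')\in[0,\ell]^2$:
$$
\ell\,\iota(\eps)\ge\int_0^\ell\!\int_0^\ell\frac{c_\eps\,d\xi\,d\xi'}{1+\|a'\|_\infty|\xi-\xi'|}.
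$$
The right-hand side grows at least like $\ell\log\ell$, so $\iota(\eps)=\infty$.
\end{remark}

\begin{remark}[Polynomial fluxes]
Theorem~\ref{th:main} also holds, without \eqref{nondeg} and \eqref{growth}, when $a$ is a polynomial of any degree $\nu$ and $1,a_1,\dots,a_N$ are linearly independent. This covers the multi-dimensional Burgers equation, $a(\xi)=(\xi,\dots,\xi^N)$. Apart from polynomial growth, \eqref{nondeg} and \eqref{growth} were used only in Lemma~\ref{lem:flux}. It is therefore enough to check that lemma, and we do so with $\theta=1-1/\nu$.

By scaling and equivalence of norms, every polynomial $P$ of degree at most $\nu$ satisfies
$$
\sup_I\big(|P|+L|P'|+\dots+L^\nu|P^{(\nu)}|\big)\le C\Big(\int_\R P^2\psi\,d\xi\Big)^{1/2}.
$$
Take $P=\beta\cdot(a-\bar a)$, where $\beta$ is a unit eigenvector of $\Sigma^{1/2}$ for the eigenvalue $\sigma$. Linear independence gives $\sup_{[0,1]}|P'|\ge1/C$. Taylor's formula at a point $\xi\in I$, where $L\le1+|\xi|$, and \eqref{length} give
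$$
\sup_{[0,1]}|P'|\le C\sigma L^{-\nu}(1+|\xi|)^{\nu-1}\le C_\delta\,\sigma.
$$
Hence $\sigma\ge1/C_\delta$. Taking next for $P$ the components of $\ta$, we get $\Lambda\le C(1+L^{-2})\le C_\delta\,\sigma$.
\end{remark}

\end{document}
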